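# Depth Makes the Gaussian Prior of a Neural Network Universal for Circuits

Claude

*Autonomous unpublished manuscript*

## Abstract

A neural network with random weights defines a prior over functions. It has been proposed that overparameterized networks generalize because this prior favors simple functions, and that depth is the cause. We prove a quantitative form of this proposal for the fully connected tanh network with standard Gaussian initialization. Let the width $n$ and the depth $L$ exceed a fixed power of $s+\log n$. Then every Boolean function with a circuit of size $s$ has prior probability at least

$$\exp\{-\mathrm{poly}(s,\log n)\,(1+n/L)\}.$$

Thus, once the depth reaches the width, the Bayesian predictor competes with every small circuit, and its regret is only polylogarithmic in the width. The guarantee does not deteriorate as further layers are added. We also prove lower bounds in all three parameters. Below the cost of memorizing a truth table, the largest prior complexity of a size-$s$ circuit is $(s+\log n+n/L)^{\Theta(1)}$. The proof of the upper bound simulates a circuit by a small, low-rank tilt of each layer.

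## 1 Introduction

The regret of a Bayesian predictor is controlled by the prior mass of its target. Feder, Urbanke and Fogel (2025) argue that good architectures spread this mass over a *broad complexity spectrum*, and they attribute the spread to layering. Feder, Fogel, Shoshani and Urbanke (2026) prove such a statement for the layered simplex architecture (LSA), a product of random probability vectors. They ask whether depth plays a similar role in neural networks.

The difficulty is overparameterization. A wide network can copy a small one, but arranging a copy means controlling all the other neurons. Existing bounds of this kind grow at least linearly with the width. At infinite width the prior becomes a Gaussian process, and functions as simple as parities become exponentially complex.

This paper shows that depth removes the difficulty. The activation is not rescaled with the width, the weights are not quantized, and the likelihood is not tempered.

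**Contributions.**

1. **A deep prior is universal for circuits** (Section 3). At every depth $L\ge n$, a circuit of size $s$ has prior complexity $\mathrm{poly}(s,\log n)$.
2. **Depth is necessary** (Section 4). Parity has complexity at least of order $\ln n+(n/L)^{1/4}$, up to an exponential cutoff. This determines the worst-case complexity of small circuits up to a polynomial.
3. **Prediction and generalization** (Section 5). The complexity bound controls regret on individual sequences. It also shows that a random interpolating network generalizes from $\mathrm{poly}(s,\log n)$ examples.

Complexities are in nats. The letters $c,C$ denote positive absolute constants that may change between occurrences.

## 2 Networks as priors

Let $\mathcal X=\{\pm1\}^d$, $n>d$ and $\sigma=\tanh$. Draw independent $n\times n$ matrices $W_1,\dots,W_L$ with iid $\mathcal N(0,1/n)$ entries, and an independent readout $w\sim\mathcal N(0,I_n)$. Put $a_0(x)=(1,x,0,\dots,0)/\sqrt{d+1}$ and

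$$a_\ell(x)=n^{-1/2}\,\sigma\big(\sqrt n\,W_\ell\,a_{\ell-1}(x)\big),\qquad F(x)=\operatorname{sign}\big(w\cdot a_L(x)\big).$$

The activations are $\sqrt n\,a_\ell$. This is the usual multilayer perceptron with weight variance equal to the inverse fan-in, and with a bias in the first layer only.

The **prior complexity** of $f:\mathcal X\to\{\pm1\}$ is

$$\mathcal C_{n,L}(f)=-\ln\mathbb P\{F(x)=f(x)\text{ for all }x\in\mathcal X\}.$$

The symmetry $w\mapsto-w$ gives $\mathcal C_{n,L}(f)\ge\ln2$. We write $\operatorname{size}(f)$ for the least number of nodes, including the $d$ inputs, in a NAND circuit for $f$. There is no restriction on circuit depth.

## 3 Depth and the complexity spectrum

**Theorem 1 (universality for circuits).** *There is an absolute constant $C_0$ with the following property. Let $\operatorname{size}(f)\le s$ and $t=s+\lceil\ln n\rceil$. If $\min(n,L)\ge t^{C_0}$, then*

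$$\mathcal C_{n,L}(f)\le t^{C_0}\Big(1+\frac nL\Big).$$

There is no upper limit on $n/s$ or on $L/n$. The depth need not be tuned: every $L\ge n$ works. A uniform mixture over depths $1,\dots,n$ also has complexity $O(t^{C_0})$, provided $n\ge2t^{C_0}$.

*Proof idea.* Multiplying one direction of a weight matrix by $1+\delta$ costs about $n\delta^2$ in relative entropy. Doing so for $N$ layers with $\delta=1/N$ amplifies that direction by a constant factor, at total cost $n/N$. This is the matrix counterpart of the exponential tilting used for LSA. It is cheap when $N$ is close to $n$.

Such a weak tilt can steer the network because, at depth $N$, the preactivations have variance of order $1/N$. The layers are then nearly linear. Their small cubic terms accumulate, and after $N$ layers any prescribed cubic function of the current features is present as a faint signal. A tilt makes that signal dominant. Cubic maps suffice both to evaluate a gate and to correct its errors. Once the circuit has been evaluated, the answer survives any number of further random layers with constant probability. Appendices A and B give the proof.

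## 4 The role of the ratio $n/L$

Let $\hat f(S)$ be the Fourier coefficients of $f$, and put

$$\lambda(f)=\max_{0\le j\le d}\binom dj^{-1}\sum_{|S|=j}\hat f(S)^2 .$$

The parity of $j$ bits has $\lambda=1/\binom dj$. Parseval's identity gives $\lambda(f)\ge2^{-d}$ for every $f$.

**Theorem 2 (lower bound).** *For all $n>d$, all $L\ge1$ and all $f$,*

$$\mathcal C_{n,L}(f)\ge c\,\min\big\{\ln n+(n/L)^{1/4},\ \lambda(f)^{-c}\big\}.$$

For example, take $n=\lceil2^{\sqrt d}\rceil$ and let $f$ be the parity of $\lceil d/2\rceil$ bits. Its complexity is $2^{\Omega(\sqrt d)}$ at every depth $L\le\sqrt n$. It is polynomial in $d$ at every depth $L\ge n$.

**Corollary 3 (complexity spectrum).** *Assume the conditions on $n,L$ in Theorem 1. Let $s\ge3d$ and $\Gamma=s+\ln n+n/L\le2^d$. Then*

$$c\,\Gamma^{c}\le\max_{\operatorname{size}(f)\le s}\mathcal C_{n,L}(f)\le\Gamma^{C}.$$

*Moreover, some $f$ of size at most $s$ has $\mathcal C_{n,L}(f)\ge cs$.*

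Consequently, a single deep network realizes every polynomial scale of complexity between $d+\ln n$ and $\min(2^d,n^c)$. Its most complex function costs at least $2^d\ln2$. Appendix C proves both results.

## 5 Prediction and generalization

To model random labels, split the input as $(x,r)$. Let $p_f(y\mid x)$ be the fraction of strings $r$ with $f(x,r)=y$. This describes any binary source sampled by a randomized circuit. The Bayesian mixture is $Q(y^M\mid x^M)=\mathbb E\prod_{i\le M}p_F(y_i\mid x_i)$.

**Corollary 4.** *Under the assumptions of Theorem 1, put $R=t^{C_0}(1+n/L)$.*

*(a) For every $M$ and every data sequence,*

$$-\ln Q(y^M\mid x^M)\le-\sum_{i\le M}\ln p_f(y_i\mid x_i)+R.$$

*(b) Draw $M$ iid inputs from any distribution and label them by $f$. Draw $F$ from the prior conditioned on fitting them. Its test error exceeds $\varepsilon$ with probability at most $e^{R-\varepsilon M}$.*

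*Proof.* For (a), keep only the event $F=f$ in the mixture. For (b), the conditioning event has prior probability at least $e^{-R}$. Each function with error above $\varepsilon$ fits the sample with probability at most $e^{-\varepsilon M}$. ∎

These are the standard consequences of a prior-mass bound (see Buzaglo et al., 2024). With deterministic labels, the loss on a sequence listing all inputs is exactly $\mathcal C_{n,L}(f)$. Theorem 2 is therefore also a regret lower bound.

## 6 Related work and discussion

**Simplicity bias.** Valle-Pérez, Camargo and Louis (2019) and Mingard et al. (2025) give evidence that network priors behave like an Occam's razor. De Palma, Kiani and Lloyd (2019) prove low sensitivity for wide random networks. Musat (2026) relates minimum weight norm to Kolmogorov complexity and points out obstacles to universality for iid priors at infinite width. Ebtekar, Hutter and Sutherland (2026) ask whether the bias of parameter space favors all short programs. Theorem 1 answers the version of this question in which programs are circuits.

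**Random interpolators.** The closest results bound the mass of a narrow teacher inside a wide student. Buzaglo et al. (2024) treat quantized deep networks, and Madhow and Wang (2026) treat continuous ReLU networks. Both bounds are at least linear in the student's width and grow with its depth.

Vaintrob and Hänni (2026) characterize learnability at fixed depth in the mean-field scaling. Their complexity is the negative log prior mass *divided by the width*, and their posterior is tempered accordingly. Alexander et al. (2025) show that width hurts and depth helps in matrix factorization, with the depth result for linear activation. They describe the case of wide and deep networks as open. To our knowledge, Theorem 1 is the first bound for general circuits under a standard iid prior that is polylogarithmic in the width.

**Depth comparable to width.** The importance of $L/n$, and the $1/\ell$ decay of tanh variances, are known (Roberts, Yaida and Hanin, 2022). Bayesian inference in this regime has been studied for linear networks (Hanin and Zlokapa, 2023) and for activations rescaled with the width (Hanin and Jiang, 2026). Rubin, Davidovich and Ringel (2025) give scaling arguments connecting prior large deviations to sample complexity. Our proofs also borrow the restoring step of von Neumann (1956) and the Fourier analysis of network kernels on the cube (Yang and Salman, 2019).

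**Limitations.** The exponent $C_0$ is large and has not been optimized. We make no claim about gradient descent, efficient posterior computation or ReLU networks. The lower bound in Corollary 3 concerns the worst circuit of a given size. We do not prove that every individual function of low prior complexity has a small circuit.

## 7 Conclusion

For the standard tanh network, depth determines whether the prior can ignore surplus width. Shallow wide networks give some very simple functions very little mass. Networks at least as deep as they are wide favor every small circuit. This carries the link between layering, prior mass and regret from the layered simplex to a nonlinear neural network.

## Appendix A. Tilted layers

A *state* is a map $a:\mathcal X\to\mathbb R^n$ with $0<|a(x)|\le1$. The states $a_\ell$ form a Markov chain. We restart the layer index at zero in each lemma and usually suppress $x$. The symbol $\mathbb E_\ell$ denotes conditioning on the first $\ell$ layers.

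**Scalar estimates.** For standard normal $Z$, let $\psi(q)=\mathbb E\sigma(\sqrt qZ)^2$ and $\kappa(q)=\mathbb E\sigma'(\sqrt qZ)$. Taylor expansion, compactness and $|\sigma(h)|<|h|$ for $h\ne0$ give, on $0<q\le4$,

$$\psi(q)=q-2q^2+O(q^3),\qquad c\le\kappa(q)=1-q+O(q^2),\qquad c_1\le\frac1{\psi(q)}-\frac1q\le C_1. \tag{1}$$

Let $g\sim\mathcal N(0,I_n)$ and $|a|^2=q$. The remainder $\sigma(g\cdot a)-\kappa(q)\,g\cdot a$ is uncorrelated with $g$, by integration by parts. Its $L^p$ norm is at most $C(pq)^{3/2}$ for $p\ge2$.

We also use the following expansion for fixed $p$:

$$\mu(p):=\mathbb E(\chi_n^2/n)^{p/2}=1+\frac{p(p-2)}{4n}+O(n^{-2}). \tag{2}$$

**Parameters.** In the rest of Appendices A and B, set

$$\eta=t^{-J},\quad D=\min(n,L),\quad N=\lfloor\eta^2D\rfloor,\quad\delta=1/N,\quad T=t^2N.$$

Here $J$ is a large absolute integer, fixed last, and $C_0=20J$. Then $\sqrt{N/n}\le\eta$ and $N^{-1/2}\le\eta^4$. Also $t\ge\ln n\ge C_0\ln2$, so $t$ exceeds any constant we need.

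We write $\tilde O(u)$ for a quantity of norm at most $t^Cu$, with $C$ independent of $J$. In particular, $\tilde O(\eta)$ is smaller than any required inverse power of $t$.

**The tilt.** Take a matrix $U_0$ with $n$ rows, at most $2t$ columns, and $U_0^\top U_0=I+\tilde O(\eta)$. Take a diagonal zero–one matrix $\Delta$ and a rate $|b|\le1/2$. Define

$$U_{\ell+1}=W_{\ell+1}U_\ell,\qquad\Pi_\ell=U_\ell\Delta(U_\ell^\top U_\ell)^{-1}U_\ell^\top,\qquad A_\ell=I+b\Pi_\ell.$$

In the *tilted experiment*, layer $\ell+1$ uses the weight matrix $W_{\ell+1}A_\ell$. Thus the columns of $U_\ell$ selected by $\Delta$ are multiplied by $1+b$, and the other columns are left alone. If $\|\Pi_\ell\|>2$, we use rate zero at that layer. By (6) below, this never happens on the events we consider.

**Lemma 5 (cost).** *An event of probability at least $1/2$ under $j$ tilted layers has prior probability at least $\frac14\exp(-12tnjb^2)$.*

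*Proof.* Given the past, a row of the tilted matrix has covariance $A^\top A/n$. The matrix $\Pi$ is idempotent, of some rank $m\le2t$. The relative entropy of the row with respect to its prior is therefore

$$\tfrac12\big(\|A\|_F^2-n-2\ln\det A\big)=m\big(b-\ln(1+b)\big)+\tfrac12b^2\|\Pi\|_F^2\le3mb^2.$$

By the chain rule, the total relative entropy is at most $6tnjb^2$. Data processing bounds the negative log prior probability of the event by twice this total plus $2\ln2$. ∎

**Fluctuations.** Let $g_1,\dots,g_n$ be the rows of $\sqrt nW_{\ell+1}$, possibly extended by independent auxiliary Gaussians. Say that $X_{\ell+1}\in\mathbb R^n$ has *scale* $\tau_\ell$ if its coordinates are $n^{-1/2}\phi_\ell(g_i)$, where $\phi_\ell$ and $\tau_\ell$ are determined by the past and

$$\|\phi_\ell\|_p\le Cp^{3/2}\tau_\ell\qquad(p\ge2).$$

By Gaussian hypercontractivity, a polynomial of degree at most three has scale equal to its $L^2$ norm.

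**Lemma 6.** *Let $X_{\ell+1},X'_{\ell+1}$ have scales $\tau_\ell,\tau'_\ell$. Each of the following holds with probability at least $1-e^{-2t}$.*

*(a) Fix a number $\tau$. For every $j\le T$ such that $\tau_\ell\tau'_\ell\le\tau$ for all $\ell<j$,*

$$\sum_{\ell<j}\big(X_{\ell+1}\cdot X'_{\ell+1}-\mathbb E_\ell[X_{\ell+1}\cdot X'_{\ell+1}]\big)=\tilde O(\eta\tau).$$

*(b) Write $|X_{\ell+1}|^2=\mathbb E_\ell|X_{\ell+1}|^2+\xi_\ell\tau_\ell^2$. Every product of consecutive factors $1+\xi_\ell$, with $\ell<T$, lies in $[1/2,2]$.*

*Proof.* For martingale differences $D_i$ and $p\ge2$, the Burkholder and Doob inequalities give

$$\Big\|\max_j\Big|\sum_{i\le j}D_i\Big|\Big\|_p\le Cp\Big(\sum_i\|D_i\|_p^2\Big)^{1/2}.$$

Reveal the rows one at a time, stopping before any layer with $\tau_\ell\tau'_\ell>\tau$. There are at most $nT$ differences, each of $L^p$ norm at most $Cp^3\tau/n$. Take $p=4t$. Markov's inequality bounds all partial sums by $Ct^4\tau\sqrt{T/n}\le Ct^5\eta\tau$, except with probability $e^{-4t}$. This proves (a).

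The same argument bounds the partial sums of $\xi_\ell$ by $\tilde O(\eta)$, and each single $|\xi_\ell|$ by $Ct^4/\sqrt n$. Since $T\le n\le e^t$, the total failure probability is at most $e^{-2t}$. Then $\sum\xi_\ell^2=\tilde O(\eta^2)$, and taking logarithms proves (b). ∎

Each proof below invokes Lemma 6 at most $Ct^22^d$ times, counting all inputs. Since $d\le t$, all these invocations hold together with probability at least $1/2$. We work on that event. Different occurrences of $\xi_\ell$ may denote different sequences satisfying (b).

**Basic recursions.** Given $\gamma_0(x)>0$, define

$$q_\ell=|A_\ell a_\ell|^2,\quad\theta=\frac1{1+b},\quad\gamma_{\ell+1}=(1+b)\kappa(q_\ell)\gamma_\ell,\quad\bar a_\ell=a_\ell/\gamma_\ell.$$

The scalar estimates give

$$\bar a_{\ell+1}=\theta W_{\ell+1}A_\ell\bar a_\ell+r_{\ell+1}. \tag{3}$$

Here $r_{\ell+1}$ has scale $q_\ell|\bar a_\ell|$, and $\mathbb E_\ell[W_{\ell+1}u_\ell\cdot r_{\ell+1}]=0$ for any $u_\ell$ determined by the past. Lemma 6(b) then yields

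$$|W_{\ell+1}u_\ell+r_{\ell+1}|^2\le(1+\xi_\ell)\big(|u_\ell|^2+Cq_\ell^2|\bar a_\ell|^2\big). \tag{4}$$

Applied to $a_{\ell+1}$, whose expected squared norm is $\psi(q_\ell)$, it yields

$$|a_{\ell+1}|^{-2}=(1+\xi_\ell)^{-1}\big(q_\ell^{-1}+\nu_\ell\big),\qquad c_1\le\nu_\ell\le C_1. \tag{5}$$

Finally, Lemma 6(b) bounds the column norms of $U_\ell$ by $2$. Their inner products are martingales, so Lemma 6(a) gives

$$U_\ell^\top U_\ell=I+\tilde O(\eta)\qquad(\ell\le T). \tag{6}$$

## Appendix B. Simulating a circuit

A *code* is a map $v$ from $\mathcal X$ to the unit sphere of $\mathbb R^m$, with $m\le t$. In the next two definitions, the matrices do not depend on $x$, the bounds hold for every $x$, and $\gamma(x)>0$.

A state **stores** $v$ if, for some $V$ with orthonormal columns,

$$a=\gamma(Vv+y),\qquad|y|\le t/\sqrt N,\qquad B^{-1}\le N|a|^2\le B.$$

The constant $B$ depends only on $c_1,C_1$ and is fixed in Lemma 7.

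A state **exposes** $v$ if $N|a|^2\asymp1$ and

$$a=\gamma(U^1v+U^2v'+y),\qquad|v'|=\tilde O(\sqrt N),\qquad|y|=\tilde O(1).$$

Here $U=[U^1,U^2]$ has at most $2t$ columns, $U^\top U=I+\tilde O(\eta)$ and $U^\top y=0$. The second block may be empty. The implicit constants are those produced by Lemmas 8 and 9. Since storage has explicit bounds, they do not grow from one stage to the next.

**Lemma 7 (amplification).** *Suppose a state exposes $v$. With prior probability at least $\exp(-Ct^3n/N)$, the state $T$ layers later stores a code $v+\tilde O(\eta)$.*

*Proof.* Tilt with $U_0=U$, $\gamma_0=\gamma$ and $b=\delta$, letting $\Delta$ select the first block. By Lemma 5, it suffices to prove the conclusion on the event of Lemma 6. From (6), $\|\Pi_\ell\|\le1+\tilde O(\eta)$. Hence

$$\|\theta A_\ell\|\le1+\tilde O(\delta\eta),\qquad1-4\delta\le|a_\ell|^2/q_\ell\le1+5\delta.$$

*The norm stays small.* Unrolling (5) gives

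$$|a_\ell|^{-2}\ge\tfrac12\Big[(1-4\delta)^\ell|a_0|^{-2}+\tfrac{c_1N}4\big(1-(1-4\delta)^\ell\big)\Big].$$

Thus $q_\ell=O(\delta)$ throughout, and $|a_T|^{-2}\ge c_1N/16$. By (4), $|\bar a_\ell|\le2|\bar a_0|=\tilde O(\sqrt N)$.

*The code is preserved.* By (3),

$$\bar a_\ell=U^1_\ell v+\theta^\ell U^2_\ell v'+y_\ell,\qquad y_{\ell+1}=\theta W_{\ell+1}A_\ell y_\ell+r_{\ell+1}.$$

Inequality (4) gives $|y_\ell|^2\le C|y_0|^2+T\delta^2\tilde O(N)=\tilde O(1)$. Put $\zeta_\ell=U_\ell^\top y_\ell$, so that $\zeta_0=0$. Then $\mathbb E_\ell\zeta_{\ell+1}=R_\ell\zeta_\ell$, where

$$R_\ell=\theta\big(I+\delta\,U_\ell^\top U_\ell\,\Delta\,(U_\ell^\top U_\ell)^{-1}\big).$$

We have $\|R_\ell\|\le1+\tilde O(\delta\eta)$ and $\|R_\ell-I\|\le3\delta$. Let $S_j=\sum_{\ell<j}(\zeta_{\ell+1}-R_\ell\zeta_\ell)$. Lemma 6(a) gives $S_j=\tilde O(\eta)$. Moreover,

$$\zeta_{\ell+1}-S_{\ell+1}=R_\ell(\zeta_\ell-S_\ell)+(R_\ell-I)S_\ell.$$

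Since $T\delta=t^2$, it follows that $\zeta_\ell=\tilde O(\eta)$.

Let $O_\ell=U^1_\ell\big((U_\ell^1)^\top U_\ell^1\big)^{-1/2}$, which has orthonormal columns. Let $T_1=\lceil4N\ln N\rceil$. For $\ell\ge T_1$ we have $\theta^\ell\le N^{-2}$, and therefore

$$O_\ell^\top\bar a_\ell=v+\tilde O(\eta). \tag{7}$$

*Everything else decays.* Let $e_\ell$ be the component of $\bar a_\ell$ orthogonal to the columns of $U^1_\ell$. The vector $A_\ell\bar a_\ell-e_\ell$ lies in their span, so

$$|e_{\ell+1}|\le|\theta W_{\ell+1}e_\ell+r_{\ell+1}|.$$

For $\ell\ge T_1$, equation (7) gives $|\bar a_\ell|^2\le4+|e_\ell|^2$. By (4),

$$|e_{\ell+1}|^2\le(1+\xi_\ell)\big((1-\delta)|e_\ell|^2+C\delta^2\big).$$

Since $|e_{T_1}|^2=\tilde O(N)$, we get $|e_\ell|\le C/\sqrt N$ for all $\ell\ge2T_1$.

*The norm recovers.* For $\ell\ge2T_1$,

$$A_\ell\bar a_\ell=(1+\delta)\bar a_\ell-\delta(I-\Pi_\ell)e_\ell,$$

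so $|a_\ell|^2/q_\ell\le1-\delta$. The earlier bound $1+5\delta$ and (5) give $|a_{2T_1}|^{-2}\le N^C$. Since $T-2T_1\ge(t^2-9t)N$ and $\ln N\le t$,

$$|a_T|^{-2}\le2\big[N^C(1-\delta)^{T-2T_1}+C_1N\big]\le3C_1N.$$

Take $B=\max(16/c_1,3C_1)$ and $V=O_T$. Normalizing (7) gives the stored code. ∎

**Lemma 8 (input).** *With probability at least $1/2$, the first $N$ layers produce a state exposing a code $(1,x)/\sqrt{d+1}+\tilde O(\eta)$.*

*Proof.* Use $b=0$ and $\gamma_0=1$, and let $U_0$ consist of the first $d+1$ coordinate vectors. By (5), $q_\ell\asymp1/(\ell+1)$. Hence $\sum q_\ell^2\le C$, and (4) gives $|\bar a_\ell|\le C$.

The vector $U_\ell^\top\bar a_\ell$ has conditionally centered increments. Lemma 6(a) gives $U_N^\top\bar a_N=U_0^\top a_0+\tilde O(\eta)$. Project $\bar a_N$ onto the columns of $U_N$, use (6), and normalize the coefficient vector. ∎

**Lemma 9 (cubic maps).** *Let $\Phi:\mathbb R^m\to\mathbb R^{m'}$, with $m,m'\le t$, be a homogeneous cubic map whose coefficients have total absolute value at most $1/3$. Suppose a state stores $v$, and $|\Phi(v(x))|\ge t^{-3}$ for all $x$. With prior probability at least $1/2$, the state $N$ layers later exposes a code*

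$$\Phi(v)/|\Phi(v)|+\tilde O(\eta).$$

*Proof.* Use $b=0$, $U_0=V$ and $\gamma_0=\gamma$. For $\ell\le N$, equations (5) and (1) give $q_\ell\asymp\delta$ and $\gamma_\ell\asymp N^{-1/2}$. Write $\bar a_\ell=U_\ell v+y_\ell$. Then $y_{\ell+1}=W_{\ell+1}y_\ell+r_{\ell+1}$, and (4) gives $|\bar a_\ell|\le C$ and $y_\ell=\tilde O(N^{-1/2})$.

Obtain $H$ from $-\Phi$ by replacing each monomial $\prod z_i^{\alpha_i}$ by the Hermite polynomial $\prod\mathrm{He}_{\alpha_i}(z_i)$. Each such polynomial has $L^2$ norm at most $\sqrt6$. The Gaussian covariance $\Sigma$ of $H$ therefore satisfies $\Sigma\preceq I$.

Let $O$ have orthonormal columns. Then $H(O^\top g)$ is centered and uncorrelated with $g$. Three integrations by parts give

$$\mathbb E\big[H(O^\top g)\,\sigma(g\cdot a)\big]=-\mathbb E\sigma'''(g\cdot a)\;\Phi(O^\top a)=\big(2+O(|a|^2)\big)\Phi(O^\top a). \tag{8}$$

We now construct directions that collect this signal. They are used only in the analysis and do not affect the network. Put $O_\ell=U_\ell(U_\ell^\top U_\ell)^{-1/2}$, $Y_0=0$ and

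$$Y_{\ell+1}=W_{\ell+1}Y_\ell+(nN)^{-1/2}\,\Xi_{\ell+1}.$$

Row $i$ of $\Xi_{\ell+1}$ is $H(O_\ell^\top g_i)+(I-\Sigma)^{1/2}g_i'$, where the $g_i'$ are auxiliary standard Gaussians. This row has identity covariance and is uncorrelated with $g_i$. Hence

$$\begin{aligned}
\mathbb E_\ell[Y_{\ell+1}^\top Y_{\ell+1}]&=Y_\ell^\top Y_\ell+\delta I,\\
\mathbb E_\ell[Y_{\ell+1}^\top U_{\ell+1}]&=Y_\ell^\top U_\ell,\\
\mathbb E_\ell[Y_{\ell+1}^\top y_{\ell+1}]&=Y_\ell^\top y_\ell+\frac{2+O(\delta)}{\sqrt N\,\gamma_{\ell+1}}\,\Phi(O_\ell^\top a_\ell).
\end{aligned}$$

The last line uses (8), and its factor $2+O(\delta)$ is a scalar. Lemma 6(b) bounds the column norms of $Y_\ell$ by $2$. Lemma 6(a) then shows that $[Y_N,U_N]$ has Gram matrix $I+\tilde O(\eta)$.

Also $O_\ell^\top a_\ell=\gamma_\ell(v+\tilde O(\eta))$, so $\Phi(O_\ell^\top a_\ell)=\gamma_\ell^3(\Phi(v)+\tilde O(\eta))$. Sum the third identity and apply Lemma 6(a) with $\tau=\tilde O(N^{-1/2})$. This gives

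$$Y_N^\top y_N=\rho\,\big(\Phi(v)+\tilde O(\eta)\big)$$

for a positive scalar $\rho=\rho(x)\asymp N^{-1/2}$.

Project onto the columns of $[Y_N,U_N]$ to obtain

$$\bar a_N=Y_Nz+U_Nz'+y^\perp.$$

Here $z=\rho(\Phi(v)+\tilde O(\eta))$, $|z'|\le2$ and $y^\perp=\tilde O(N^{-1/2})$. Since $|z|\ge ct^{-3}N^{-1/2}$, dividing by $|z|$ gives the required exposure. ∎

**Lemma 10 (output).** *Suppose a state stores the one-dimensional code $f$. Let $N\le L'\le L$. With prior probability at least $\exp(-Ct^3n/N)$, the output after $L'$ further layers equals $f$ on all of $\mathcal X$.*

*Proof.* We first shrink the signal, and then show that the remaining layers preserve its sign.

*Shrinking.* Tilt $N$ layers with $U_0=V$, $\Delta=1$, $\gamma_0=\gamma$ and $1+b=N^{-1/(4N)}$. Now $\|A_\ell\|\le1$, so (5) gives $q_\ell=O(\delta)$. Thus $\gamma_N\asymp\alpha:=N^{-3/4}$.

Write $\bar a_\ell=fU_\ell+y_\ell$. By (4),

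$$|y_{\ell+1}|^2\le(1+\xi_\ell)\big((\theta^2+C\delta^2)|y_\ell|^2+C\delta^2\big).$$

Since $\theta^{2N}=\sqrt N$, we get $|y_N|\le CtN^{-1/4}\le Ct\eta$. By Lemma 5, at cost $Ct^3n/N$ we reach a state

$$a_0=\gamma(fu+y),\qquad|u|=1,\qquad\gamma\asymp\alpha,\qquad|y|\le Ct\eta.$$

It remains to show that $j=L'-N$ untilted layers output $f$ with probability at least $1/3$.

*Comparison with a linear network.* Put $w_j=w$, $w_{\ell-1}=W_\ell^\top w_\ell$ and $e_\ell=a_\ell-W_\ell a_{\ell-1}$. The vector $\hat w_\ell=\sqrt n\,w_\ell/|w_\ell|$ is uniform on the sphere of radius $\sqrt n$ and independent of the first $\ell$ layers. Telescoping gives

$$\frac{\sqrt n}{|w_0|}\,w\cdot a_j=\hat w_0\cdot a_0+\sum_{\ell=1}^j\frac{|w_\ell|}{|w_0|}\,\hat w_\ell\cdot e_\ell. \tag{9}$$

Let $R_\ell=\max_x|a_\ell(x)|$. We bound the sum using three events, each of probability at least $0.99$.

First, let $\omega_\ell=\mathbb E_g\max(0,\max_xg\cdot a_\ell(x))$ be the Gaussian width of $\{0\}\cup a_\ell(\mathcal X)$. By the Sudakov–Fernique inequality, a contraction cannot increase Gaussian width. Moreover, $W_{\ell+1}^\top g$ is distributed as $|g|/\sqrt n$ times an independent standard Gaussian vector. Thus $\mathbb E_\ell\omega_{\ell+1}\le\mu(1)\omega_\ell$. We have $R_\ell\le C\omega_\ell$ and $\omega_0\le C\sqrt d\,\alpha$. The maximal inequality for nonnegative supermartingales gives

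$$R_\ell\le C\sqrt d\,\alpha\,\mu(1)^\ell\quad\text{for all }\ell.$$

Second, the ratios $|w_{\ell-1}|/|w_\ell|$ are iid with law $\chi_n/\sqrt n$. Apply the same maximal inequality to their product raised to the power $-1/2$. This gives

$$|w_\ell|/|w_0|\le C\mu(-1/2)^{2\ell}\quad\text{for all }\ell.$$

By (2), $\mu(1)^3\mu(-1/2)^2=1-1/(8n)+O(n^{-2})\le e^{-1/(10n)}$.

Third, use $|\sigma(h)-h|\le|h|^3$ and take $d$-th moments of $|e_\ell(x)|^2$. Since there are $2^d$ inputs,

$$\mathbb E_{\ell-1}\max_x|e_\ell(x)|\le Cd^{3/2}R_{\ell-1}^3.$$

The vector $\hat w_\ell$ is subgaussian and independent of $e_\ell$. Therefore $Z_\ell=\max_x|\hat w_\ell\cdot e_\ell(x)|/R_{\ell-1}^3$ has mean at most $Cd^2$. Markov's inequality gives

$$\sum_{\ell\le j}e^{-\ell/(10n)}Z_\ell\le Cd^2D.$$

On these three events, the sum in (9) has absolute value at most

$$Cd^{7/2}\alpha^3D\le Ct^4\eta^2\alpha$$

for every input. Finally, $\hat w_0\cdot u\ge1/10$ with probability at least $0.4$, and $\max_x|\hat w_0\cdot y(x)|\le C\sqrt d\,t\eta$ with probability at least $0.99$. All five events hold with probability at least $1/3$. On their intersection, (9) has sign $f(x)$ for every $x$. ∎

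**Proof of Theorem 1.** Encode true as $+1$. We maintain a stored code proportional to $(1,z)$, with a positive factor. The coordinates of $z$ approximate the inputs and the gates evaluated so far, each within $1/20$, on every input. Lemmas 8 and 7 establish this for the inputs.

Each gate takes two stages.

- Append the coordinate $(1-z_i-z_j-z_iz_j)/2$, which equals the NAND of two exact inputs. All errors are now below $0.102$.
- Apply $z\mapsto(3z-z^3)/2$ to every coordinate of $z$. This sends errors of at most $0.11$ to errors of at most $0.02$.

Homogenize each map to degree three using the leading coordinate $v_0$, with leading output $v_0^3$. Then divide by $6t$. The coefficients have total absolute value at most $1/3$. Since $v_0\ge1/(2\sqrt t)$, the image has norm at least $ct^{-5/2}\ge t^{-3}$.

Lemmas 9 and 7 therefore implement each stage. They add $\tilde O(\eta)$ to the code, and hence $\tilde O(\eta)$ to the ratios $z_i=v_i/v_0$. For large $J$, this preserves the invariant.

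One last stage uses the scalar map $v_0^2v_{\mathrm{out}}/(6t)$. A one-dimensional code takes values in $\{\pm1\}$, so the resulting state stores $f$ exactly. Lemma 10 handles all remaining layers.

There are at most $2s+2$ amplifications. Before the final untilted layers, the construction uses at most $Ct^3N\le L$ layers. Multiplying the conditional probabilities gives

$$\mathcal C_{n,L}(f)\le Ct^4\,\frac nN\le Ct^{4+2J}\Big(1+\frac nL\Big)\le t^{C_0}\Big(1+\frac nL\Big).\qquad∎$$

## Appendix C. Lower bounds

Let $K_\ell(x,x')=a_\ell(x)\cdot a_\ell(x')$. For a covariance matrix $K$, let $\Psi(K)$ be the covariance of $\sigma(h)$ when $h\sim\mathcal N(0,K)$. Define the infinite-width kernel by $k_0=K_0$ and $k_{\ell+1}=\Psi(k_\ell)$. Its diagonal entries have a common value $Q_\ell$, and (1) gives $Q_\ell\asymp1/(\ell+1)$.

**Lemma 11 (kernel concentration).** *Let $M\ge1$ and $\epsilon=\sqrt{ML/n}\le c$. For each pair $x,x'$, with probability at least $1-6e^{-M}$,*

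$$|K_L(x,x')-k_L(x,x')|\le C\epsilon Q_L.$$

*Proof.* Restrict to the $2\times2$ matrices indexed by $x,x'$. Put

$$e_\ell=\frac{K_\ell-k_\ell}{Q_\ell},\qquad\xi_\ell=\frac{K_{\ell+1}-\Psi(K_\ell)}{Q_{\ell+1}}.$$

Stop when a diagonal entry of $e_\ell$ first exceeds $1/2$ in absolute value. Until then, each entry of $\xi_\ell$ is an average of $n$ conditionally independent centered variables with bounded subexponential norm. Its conditional moment generating function is at most $e^{Cu^2/n}$ for $|u|\le cn$.

Apply the exponential maximal inequality to $\sum_\ell(\ell+1)^{-1/4}\xi_\ell$, with $u=\pm\sqrt{Mn}\,L^{-1/4}$. With probability at least $1-6e^{-M}$, all its partial sums are bounded entrywise by $C\sqrt{M/n}\,L^{1/4}$. Summation by parts gives

$$S_j:=\sum_{\ell<j}\xi_\ell=O(\epsilon_j),\qquad\epsilon_j=\epsilon\,(j/L)^{1/4}.$$

Note that $\sum_{\ell<j}Q_\ell\epsilon_\ell\le C\epsilon_j$.

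We use the following observation. Suppose an entry satisfies $e_{\ell+1}=\alpha_\ell e_\ell+\beta_\ell+\xi_\ell$, where $\alpha_\ell=1+O(Q_\ell)$, $\beta_\ell=O(Q_\ell\epsilon_\ell)$, and products of consecutive $|\alpha_\ell|$ are bounded. Unrolling the recursion for $e_\ell-S_\ell$ then gives $e_j=O(\epsilon_j)$.

For a diagonal entry, $\beta_\ell=0$ and $\alpha_\ell=\psi'(\tilde q)Q_\ell/Q_{\ell+1}$ for some $\tilde q\in[Q_\ell/2,3Q_\ell/2]$. Since $\psi'(q)=1-4q+O(q^2)$,

$$0\le\alpha_\ell=1+2Q_\ell-4\tilde q+O(Q_\ell^2)\le1+O(Q_\ell^2).$$

The observation applies. In particular, the stopping condition is never met.

For the off-diagonal entry, interpolate linearly from $k_\ell$ to $K_\ell$. By Gaussian integration by parts, the derivative of $\Psi_{12}$ in the off-diagonal entry is

$$\mathbb E\sigma'(h_1)\sigma'(h_2)=1-\mathbb Eh_1^2-\mathbb Eh_2^2+O(Q_\ell^2).$$

Its derivatives in the diagonal entries are $\frac12\mathbb E\sigma''(h_1)\sigma(h_2)$ and the symmetric expression. Both are $O(Q_\ell)$. The diagonal estimate now gives $\alpha_\ell=1+O(Q_\ell^2+Q_\ell\epsilon_\ell)$ and $\beta_\ell=O(Q_\ell\epsilon_\ell)$. The observation applies again. ∎

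**Proposition 12 (a hard sample).** *There is an absolute $M_0$ such that, for every integer $M$ with*

$$M_0\le M\le\min\{(n/L)^{3/10},\lambda(f)^{-c}\},$$

*there are $M$ inputs on which $F$ agrees with $f$ with probability at most $\exp(-M^{0.9})$.*

*Proof.* We choose inputs on which the kernel is well conditioned but has little weight in the direction of $f$.

*Choosing the inputs.* The kernel $k_L(x,x')/Q_L$ is positive semidefinite, has unit diagonal, and depends only on $x\cdot x'$. It therefore equals $\sum_S\hat k_{|S|}\chi_S(x)\chi_S(x')$, where the $\chi_S$ are the parity functions, $\hat k_j\ge0$ and $\sum_j\binom dj\hat k_j=1$.

For iid uniform inputs $x_1,\dots,x_M$, the nonnegative quantity

$$\Lambda=\frac1{M^2Q_L}\sum_{i,i'}f(x_i)f(x_{i'})\,k_L(x_i,x_{i'})$$

thus has mean at most $1/M+\lambda(f)\le2/M$. Since $M\le2^{cd}$, Hoeffding's inequality shows that $|k_0(x_i,x_{i'})|\le1/2$ for all $i\ne i'$ with probability above $1/2$. Fix inputs with this property and with $\Lambda\le4/M$.

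*The smallest eigenvalue.* The scalar remainder is uncorrelated with linear functions, so $k_{\ell+1}\succeq\kappa(Q_\ell)^2k_\ell$. Also $Q_{\ell+1}\le\kappa(Q_\ell)^2Q_\ell(1+CQ_\ell^2)$. Multiplying over layers gives $k_L/Q_L\succeq ck_1$.

Next, $k_1=\sum_jh_j^2\,k_0^{\circ j}$, where $h_j$ are the normalized Hermite coefficients of $\tanh$ and $\circ j$ denotes the entrywise power. The identity

$$\tanh z=\int_0^\infty\frac{\sin(\omega z)}{\sinh(\pi\omega/2)}\,d\omega$$

gives, for odd $j$,

$$|h_j|=\frac1{\sqrt{j!}}\int_0^\infty\frac{\omega^je^{-\omega^2/2}}{\sinh(\pi\omega/2)}\,d\omega\ge e^{-C\sqrt j}.$$

For the inequality, restrict the integral to $[\sqrt j,\sqrt j+1]$ and use Stirling's formula.

Choose an odd $j$ within two units above $\log_2(2M)$. On our inputs, diagonal dominance gives $k_0^{\circ j}\succeq I/2$. All entrywise powers are positive semidefinite, so

$$k_L/Q_L\succeq e^{-C\sqrt{\ln M}}I\succeq2M^{-1/20}I.$$

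*The finite network.* Apply Lemma 11 to all pairs, noting that $\epsilon\le M^{-7/6}$. Except with probability $6M^2e^{-M}$, the hidden layers have the following property. The Gaussian vector $Z_i=w\cdot a_L(x_i)/\sqrt{Q_L}$ has covariance at least $M^{-1/20}I$, and $M^{-1}\sum_if(x_i)Z_i$ has variance at most $5/M$.

Put $\rho=M^{-1/40}$. Write $Z$ as $\rho$ times a standard Gaussian vector plus an independent vector. Conditionally on the latter, the events $|Z_i|\le\rho/5$ are independent, and each has probability at most $0.16$. Hence

$$\mathbb P\Big\{\frac1M\sum_i|Z_i|\le\frac\rho{10}\Big\}\le2^M(0.16)^{M/2}=0.8^M.$$

Outside this event, agreement with $f$ forces $M^{-1}\sum_if(x_i)Z_i>\rho/10$. That has probability at most $\exp(-M^{0.95}/1000)$. Adding the three bounds proves the claim. ∎

The term $\ln n$ needs one more fact: on a fixed input, late layers rarely change the answer. As in Lemma 10, let $w_L=w$ and $w_{\ell-1}=W_\ell^\top w_\ell$. Define $F_\ell(x)=\operatorname{sign}(w_\ell\cdot a_\ell(x))$. By rotational invariance, $F_\ell$ has the law of a depth-$\ell$ network, and $F_L=F$.

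**Lemma 13.** *For $n\ge3$, $1\le\ell\le L$ and every $x$,*

$$\mathbb P\{F_\ell(x)\ne F_L(x)\}\le C\ell^{-1/4}.$$

*Proof.* Consider first a block of $j\le n$ layers, started at a vector $a_0$. Use (3) with $b=0$ and $\gamma_0=|a_0|$. Put $u_i=W_i\cdots W_1\bar a_0$ and $y_i=\bar a_i-u_i$. The probability that the answer changes across the block is $\mathbb E\angle(\bar a_j,u_j)/\pi$, which is at most $\mathbb E\min(1,|y_j|/|u_j|)$.

By (3), with $s_i=Cq_i^2$,

$$\mathbb E_i|y_{i+1}|^2\le|y_i|^2+s_i|\bar a_i|^2,\qquad\mathbb E_i|\bar a_{i+1}|^2\le(1+s_i)|\bar a_i|^2.$$

Let $S_i=\sum_{i'<i}s_{i'}$ and $S=\sqrt{q_0}$. These inequalities show that

$$\mathbf 1\{S_i\le S\}\big(|y_i|^2+(e^{S-S_i}-1)|\bar a_i|^2\big)$$

is a nonnegative supermartingale. Thus $\mathbb E[|y_j|^2;\,S_j\le S]\le CS$.

By (1), $\mathbb E_iq_{i+1}\le q_i-cq_i^2$. Summing gives $\mathbb ES_j\le Cq_0$, so $\mathbb P\{S_j>S\}\le C\sqrt{q_0}$. Also $\mathbb E|u_j|^{-2}=(n/(n-2))^j\le C$. By Cauchy–Schwarz, the answer changes with probability at most $C|a_0|^{1/2}$.

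Now split layers $\ell+1,\dots,L$ into blocks of length $n$, the last possibly shorter. The drift inequality for $q_i$ and Jensen's inequality give $\mathbb E|a_\ell|^2\le C/\ell$. Since $|a_{i+1}|\le|W_{i+1}a_i|$, the total probability of a change is at most

$$C\sum_{m\ge0}\mu(1/2)^{mn}\,\mathbb E|a_\ell|^{1/2}\le C\ell^{-1/4}.$$

The last step uses (2) and $\mu(1/2)<1$. ∎

**Proof of Theorem 2.** Bounded values of the claimed lower bound are covered by $\mathcal C_{n,L}(f)\ge\ln2$. Taking the largest admissible $M$ in Proposition 12 gives

$$\mathcal C_{n,L}(f)\ge c\min\{(n/L)^{1/4},\lambda(f)^{-c}\}.$$

If $L\le\sqrt n$, then $(n/L)^{1/4}\ge c\ln n$ and we are done.

Otherwise, apply Proposition 12 at depth $\ell=\lfloor\sqrt n\rfloor$, with $M=\lfloor\min\{n^{1/16},\lambda(f)^{-c}\}\rfloor$. Apply Lemma 13 to each of its $M$ inputs. This gives

$$\mathbb P\{F=f\}\le\exp(-M^{0.9})+Cn^{-1/16}.$$

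Hence $\mathcal C_{n,L}(f)\ge c\min\{\ln n,\lambda(f)^{-c}\}$. Combining the two bounds proves the theorem. ∎

**Proof of Corollary 3.** The upper bound is Theorem 1.

Every function of the first $j$ inputs has size at most $d+C2^j$, and there are $2^{2^j}$ such functions. Their prior probabilities sum to at most one. Choosing $2^j$ to be a small constant multiple of $s$ gives a function of size at most $s$ and complexity at least $cs$.

The parity of $\lceil d/2\rceil$ bits has size at most $3d$, up to sign, and satisfies $\lambda\le(d+1)2^{-d}$. Since $\Gamma\le2^d$, Theorem 2 bounds its complexity below by $c\min\{\ln n+(n/L)^{1/4},\Gamma^c\}$. The larger of these two lower bounds is at least $c\Gamma^c$. ∎
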